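\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\nid}{n_{\mathrm{id}}}
\newcommand{\ncl}{n_{\mathrm{cl}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{Lift'IT: {\em Lift}ing {\em It}em-Level Privacy to Users at Square-Root Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a general reduction from user-level to item-level differential privacy that preserves pure privacy. Suppose each of $n$ users holds $m$ independent samples from an unknown distribution. We show that every algorithm that protects single samples with pure privacy parameter about $\ve/\sqrt{m\log n}$ can be simulated by one that protects entire users with parameter $\ve$. The simulation needs $O(\log K/\ve)$ additional users, where $K$ is the number of possible outputs, or $O(\log(1/\delta)/\ve)$ if $(\ve,\delta)$-privacy is acceptable. The factor $\sqrt m$ and the additional users are both necessary. The previous general reduction provided only approximate privacy, and required an item-level parameter of about $\ve^2/\sqrt m$.

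We also determine, up to a factor of $O(\sqrt{\log n})$, the number of users needed for private identity testing and closeness testing, for every $m$.
\end{abstract}

\section{Introduction}\label{sec:intro}

{\em Differential privacy}~\cite{DMNS06} limits what the outcome of an analysis reveals about any one person. Most private algorithms assume that a person contributes one sample, and so provide {\em item-level} privacy. A patient, however, visits a clinic many times, and the owner of a phone types many words. Protecting such people requires {\em user-level} privacy, which hides all $m$ of a person's samples at once.

We would like to obtain this stronger guarantee without redesigning each algorithm. On worst-case data, user-level parameter $\ve$ calls for item-level parameter $\ve/m$. On independent samples one hopes that $\ve/\sqrt m$ suffices, because the effects of a user's samples should partly cancel. The difficulty is that they cancel only on typical datasets, while privacy must hold on all of them.

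The best general result we know of is due to Ghazi, Kamath, Kumar, Manurangsi, Meka and Zhang~\cite{GKK23}. Up to logarithmic factors, they convert any algorithm with item-level parameter $\ve^2/\sqrt m$ into one that is user-level $(\ve,\delta)$-private, with $\delta>0$. For pure privacy ($\delta=0$) they adapt the exponential mechanism to a number of tasks, but give no general reduction. This leaves two questions. Is there a general reduction for pure privacy? And does $\ve/\sqrt m$ suffice?

We answer both positively for every pure item-level algorithm. Suppose a statistical task with $K$ possible outputs can be solved with item-level $(\ve_0,0)$-privacy from $N(\ve_0)$ samples. Theorem~\ref{thm:main} shows that it can be solved with user-level $(\ve,\delta)$-privacy, and with an arbitrarily small constant loss in success probability, from
\begin{equation}\label{eq:main}
n=\frac1m\cdot N\left(\Theta\left(\frac{\ve}{\sqrt{m\log n}}\right)\right)+O\left(\frac{\min\{\log K,\log(2/\delta)\}}{\ve}\right)
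\end{equation}
users. The case $\delta=0$ is included. As a general reduction this is optimal apart from the $\sqrt{\log n}$, as we show in Section~\ref{sec:roadblocks}.

We then consider hypothesis testing over a domain of size $k$, at total variation distance $\alpha$. Up to a factor of $O(\sqrt{\log n})$, Theorem~\ref{thm:testing} shows that the numbers of users needed for identity and closeness testing are, respectively,
\begin{align}
\nid&=\frac{\sqrt k}{m\alpha^2}+\frac{\sqrt k}{m\alpha\sqrt\ve}+\frac{k^{1/3}}{m^{2/3}\alpha^{4/3}\ve^{2/3}}+\frac1{\sqrt m\,\alpha\ve}+\frac1\ve,\label{eq:id}\\
\ncl&=\nid+\frac{k^{2/3}}{m\alpha^{4/3}}+\frac{\sqrt k}{m^{3/4}\alpha\sqrt\ve}.\label{eq:cl}
\end{align}
When $m=1$, the terms involving $\ve$ agree for the two problems. The last term of~\eqref{eq:cl} shows that they separate as $m$ grows.

Our results have two limitations. First, they concern the number of users: the algorithms take exponential time, and the reduction uses the output probabilities of the given algorithm. Second, the reduction accepts an item-level $(\ve_0,\delta_0)$-private algorithm only if $\log(1/\delta_0)$ exceeds $1/\ve$ by logarithmic factors. For a cost that scales as $\sqrt{\log(1/\delta_0)}/\ve_0$, this improves the $\ve^{-2}$ of~\cite{GKK23} to $\ve^{-3/2}$. We do not determine the best reduction for polynomially small $\delta_0$.

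\paragraph{Approach.}
We start from the idea behind the Priv'IT identity tester of Cai, Daskalakis and Kamath~\cite{CDK17}. Their statistic is highly sensitive, but only on unusual datasets. They screen these out with a noisy filter, after which the statistic is Lipschitz enough to serve directly as the probability of an output.

Our statistic is the whole vector of output probabilities of the item-level algorithm $A$. Deleting $t$ users can change the logarithm of an entry by $tm\ve_0$. On a typical dataset, and for all but a small mass of outputs, we show that the change is $O(t\ve_0\sqrt{m\log n})$, simultaneously for all sets of $t$ users. We use this in two steps.
\begin{enumerate}
\item The {\em filtering step} checks, with Laplace noise, that deletions cannot inflate the total mass of the statistic by too much. When $\delta=0$, we replace this check by a small data-independent floor under the statistic.
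\item The {\em sampling step} smooths each entry by a maximum of minima over deletions, charging a fixed factor per deleted user. It then samples an output in proportion to the result.
\end{enumerate}
The reduction of~\cite{GKK23} selects one stable subset of the users and runs $A$ on it. Neighboring datasets may select subsets that differ in about $1/\ve$ users, which costs a second factor of $\ve$. We let every output choose its own subset, so that changing one user costs a single charge.

\paragraph{Related Work.}
User-level privacy has been studied for many individual estimation problems, see~\cite{LSY20,LSA21} and, recently,~\cite{KMM26,GGU26}. General methods for users who each hold enough data to solve the task alone appear in~\cite{GKM21,BGH23}. Following~\cite{CDK17}, optimal item-level testers were given in~\cite{ASZ18,Zha21}. User-level uniformity testing has been studied in the local model~\cite{CGS25}. We are not aware of earlier tight bounds in the central model for general $m$.

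Several of our tools come from earlier work. The concentration of privacy loss on independent samples underlies~\cite{DFH15,RRST16,BGH23}, and our Claim~\ref{clm:resample} is a version of the sample perfect generalization of~\cite{GKK23}. A noisy check of stability is the propose-test-release method~\cite{DL09}. Extending output probabilities one at a time and renormalizing is due to Borgs, Chayes, Smith and Zadik~\cite{BCSZ18}, and Fitzsimons recently used such an envelope for query release (see~\cite{Zou26}). The theorem of~\cite{BCSZ18} requires a set of datasets on which all outputs are stable, whereas here the stable datasets depend on the output. Making a function monotone over subsets, and comparing neighbors by shifting the number of deletions, follows~\cite{FDY22,LRSS25}. Our testing lower bounds use instances from~\cite{Pan08,CDVV14}, and interpolate between the hypotheses as is done for replicable testers~\cite{LY24,AAC26}.

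\section{Preliminaries}\label{sec:prelim}

A dataset is $x=(x_1,\dots,x_n)$, where user $i$ holds $x_i\in\mathcal X^m$. We write $x_{-T}$ for the dataset without the users in $T$, and $x\sim P^{nm}$ when all samples are drawn independently from $P$. Outputs lie in a countable set $\mathcal O$, to which we may add a failure symbol $\bot$. For vectors indexed by outputs, $\|\cdot\|$ is the $\ell_1$ norm, and all other operations and inequalities are entrywise. Logarithms are natural.

\begin{definition}
An algorithm $M$ is {\em user-level $(\ve,\delta)$-private} if $\Pr[M(x)\in E]\le e^\ve\Pr[M(x')\in E]+\delta$ for all events $E$ and all $x,x'$ that differ in the data of one user. It is {\em item-level $(\ve,\delta)$-private} if this holds for inputs that differ in one sample.
\end{definition}

Let $f(y)$ be the vector of output probabilities of an algorithm $A$ on input $y$. Item-level $(\ve_0,\delta_0)$-privacy says that $\|(f(y)-e^{\ve_0}f(y'))_+\|\le\delta_0$ for neighboring $y,y'$.

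\begin{definition}
Let $b=\sup_y f(y)$. The {\em leakage} of $A$ is $D=\log\|b\|$. In particular, $D\le\log|\mathcal O|$.
\end{definition}

\begin{definition}
Let $p,q$ be distributions over $[k]$. A tester must distinguish $p=q$ from $\dtv(p,q)\ge\alpha$ with probability at least $2/3$. In {\em identity testing}, $q$ is known, $n$ users hold samples from $p$, and we consider the worst case over $q$. In {\em closeness testing}, both are unknown and there are $n$ users for each.
\end{definition}

The next three results are used only for testing, in Section~\ref{sec:testing}.

\begin{theorem}[\cite{ASZ18,Zha21}]\label{thm:item}
Under item-level $(\ve_0,0)$-privacy, the sample complexity of identity testing is
$$\Theta\left(\frac{\sqrt k}{\alpha^2}+\frac{\sqrt k}{\alpha\sqrt{\ve_0}}+\frac{k^{1/3}}{\alpha^{4/3}\ve_0^{2/3}}+\frac1{\alpha\ve_0}\right).$$
That of closeness testing is the same with the additional term $k^{2/3}/\alpha^{4/3}$.
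\end{theorem}

\begin{theorem}[\cite{Gol16}]\label{thm:goldreich}
For every $q$ over $[k]$ there is a randomized map $[k]\to[6k]$ that sends $q$ to the uniform distribution, and sends every $p$ with $\dtv(p,q)\ge\alpha$ to a distribution that is $\alpha/3$-far from uniform.
\end{theorem}

\begin{theorem}[\cite{MR06}]\label{thm:self}
Let $Y\ge0$ be a function of independent variables, and let $Y_i$ be a function of all but the $i$th. If $0\le Y-Y_i\le1$ and $\sum_i(Y-Y_i)\le2Y$, then $\Pr[|Y-\E Y|\ge t]\le2\exp\left(-\frac{t^2}{4(\E Y+t)}\right)$.
\end{theorem}

\section{A Simple Upper Bound}\label{sec:simple}

Our baseline is the standard group privacy argument.

\begin{proposition}
An item-level $(\ve/m,0)$-private algorithm on $N$ samples is user-level $(\ve,0)$-private when run on the samples of $\lceil N/m\rceil$ users.
\end{proposition}
\begin{proof}
Change a user's samples one at a time. Each of the $m$ changes multiplies the probability of an event by at most $e^{\ve/m}$.
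\end{proof}

If $N(\ve_0)=N_0+N_1/\ve_0$, this uses about $N_0/m+N_1/\ve$ users, so additional samples per user do not lower the cost of privacy at all. Equation~\eqref{eq:main} divides the second term by nearly $\sqrt m$.

\section{Roadblocks to a Better Reduction}\label{sec:roadblocks}

We next show that both features of~\eqref{eq:main} are forced, using standard packing and coupling arguments.

\subsection{The additional users are necessary}

\begin{proposition}
Suppose $K$ distributions have pairwise disjoint sets of correct outputs. For any $m$, a user-level $(\ve,\delta)$-private algorithm that is correct with probability $2/3$ on each of them needs
$$n\ge\frac1\ve\log\frac{2/3}{1/K+\delta/\ve}.$$
\end{proposition}
\begin{proof}
Fix a dataset $x'$. One of the $K$ sets has probability at most $1/K$ on $x'$. By $n$ applications of privacy, it has probability at most $e^{n\ve}(1/K+\delta/\ve)$ on every dataset. This must be at least $2/3$.
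\end{proof}

For example, the exponential mechanism identifies a point mass on $[K]$ from $O(\log K/\ve_0)$ samples. The first term of~\eqref{eq:main} then vanishes as $m$ grows, yet $\Omega(\min\{\log K,\log(1/\delta)\}/\ve)$ users are needed whenever $\delta\le\ve^2/100$.

\subsection{The square root is necessary}

\begin{proposition}
A user-level $(\ve,0)$-private algorithm that distinguishes a fair coin from a coin of bias $1/2+\alpha$ with probability $2/3$ needs $n\ge1/(5\sqrt m\,\alpha\ve)$.
\end{proposition}
\begin{proof}
By Pinsker's inequality, the two laws of a user's data can be coupled to differ with probability at most $\sqrt{2m}\,\alpha$. Changing a user changes the probability of an output by at most $1-e^{-\ve}\le\ve$. Hence $1/3\le n\ve\sqrt{2m}\,\alpha$.
\end{proof}

A noisy count solves this problem from $O(1/\alpha^2+1/(\alpha\ve_0))$ samples. Take $\alpha=c/\sqrt m$ and $\ve\le c^2$ for a small constant $c$. Then any reduction that uses $O(N(\ve_0)/m+1/\ve)$ users must have $\ve_0=O(\ve/\sqrt m)$.

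\section{Lift'IT: A User-Level Private Simulator}\label{sec:main}

Given $\ve,\beta\in(0,1]$ and $\delta\in[0,1)$, we fix
$$\eta=\frac\ve{12},\qquad\gamma=\frac\beta{12},\qquad
r=\begin{cases}\lceil(D+\log(1/\gamma))/\eta\rceil&\text{if }\delta=0,\\ \lceil\log(4/(\gamma\delta))/\eta\rceil&\text{if }\delta>0,\end{cases}\qquad h=2r.$$

\begin{theorem}\label{thm:main}
Let $A$ be an item-level $(\ve_0,\delta_0)$-private algorithm on $N$ samples, whose leakage $D$ is finite if $\delta=0$. Suppose that
$$n\ge\lceil N/m\rceil+h,\qquad\ve_0\le\frac{\ve}{36\sqrt{m\log(n/\gamma)}},\qquad\delta_0\le\frac1m\left(\frac\gamma n\right)^{2h}.$$
Then there is a user-level $(\ve,\delta)$-private algorithm $M$ on $n$ users such that, for every distribution $P$,
$$\dtv\left(M(P^{nm}),A(P^N)\right)\le\beta.$$
\end{theorem}

Let $n_0=\lceil N/m\rceil$. For $T\subseteq[n]$ with $|T|\le h$, let $F_T(x)$ be the output distribution of $A$ on the samples of a uniformly random ordered tuple of $n_0$ distinct users outside $T$, with surplus samples ignored. Note that $F_T(x)$ depends only on $x_{-T}$. The algorithm $M$ is given as Algorithm~\ref{alg:main}.

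\begin{algorithm}[h]
\caption{Lift'IT: A user-level private simulator}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} a dataset $x$; an item-level private algorithm $A$
\State $U_T\gets\min\{e^{\eta|T'|}F_{T'}(x):T'\supseteq T,\ |T'|\le h\}$ for all $|T|\le h$
\State $G_j\gets\max\{U_T:|T|\le j\}$ for $j=0,\dots,h$
\If{$\delta>0$}
\State $J\gets$ the number of $j\in\{0,\dots,h\}$ with $\|G_j\|\le2e^{2\eta h}$
\State \textbf{if} $J+\mathrm{Laplace}(1/(2\eta))<3r/2+1$ \textbf{then return} $\bot$
\State $v\gets$ the vector with mass $\gamma$ on $\bot$ and none elsewhere
\Else
\State $v\gets e^{-\eta r}b$
\EndIf
\State $w\gets\max\{v,\ \max_{0\le j\le r}e^{-5\eta j}G_j\}$
\State \Return a sample from $w/\|w\|$
\end{algorithmic}
\end{algorithm}

\noindent{\em Proof of Theorem~\ref{thm:main}:}
We begin with two claims, on the effect of resampling items and of deleting users.

\begin{claim}\label{clm:resample}
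Fix all but $s$ of the inputs to $A$, and view $f$ as a function of the remaining ones. For independent $Y,Y'\sim P^s$, $\lambda\ge0$ and $\theta\ge1$,
$$\E\left\|(f(Y)-e^\lambda f(Y'))_+\right\|\le\exp(-\theta\lambda+2\theta^2s\ve_0^2)+8s\delta_0e^\lambda.$$
\end{claim}
\begin{proof}
Let $f_i=\E[f(Y)\mid Y_1,\dots,Y_i]$, and let $\E_i$ denote expectation over $Y_i$ alone. Put $\rho_i=f_i/f_{i-1}$, taken to be $1$ where $f_{i-1}=0$. Then $\E_i\rho_i=1$, and $f(Y)=f_0\prod_i\rho_i$ almost surely. Let $\hat\rho_i$ be $\rho_i$ clipped to $[e^{-\ve_0},e^{\ve_0}]$, and define
$$\tilde\rho_i=\hat\rho_i/\E_i\hat\rho_i,\qquad\tilde f(Y)=f_0\prod_i\tilde\rho_i.$$

We first compare $f$ with $\tilde f$. By convexity, $f_i$ and $f_{i-1}$ satisfy the $(\ve_0,\delta_0)$-privacy inequality in both directions, so $\|f_{i-1}(\rho_i-\hat\rho_i)\|\le2\delta_0$. Moreover, $\E_i|\tilde\rho_i-\hat\rho_i|=|1-\E_i\hat\rho_i|\le\E_i|\rho_i-\hat\rho_i|$. We have the telescoping sum
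$$f-\tilde f=\sum_if_{i-1}(\rho_i-\tilde\rho_i)\prod_{j>i}\tilde\rho_j.$$
Since $\E_j\tilde\rho_j=1$, it gives $\E\|f(Y)-\tilde f(Y)\|\le4s\delta_0$.

Next, fix an output and $Y_1,\dots,Y_{i-1}$, and let $\psi(u)=\log\E_i\tilde\rho_i^{\,u}$. We have $\psi(0)=\psi(1)=0$. Also $\psi''\le\ve_0^2$, since $\psi''$ is the variance of a variable confined to an interval of length $2\ve_0$. Thus $\psi(u)\le u(u-1)\ve_0^2/2$ for $u\notin(0,1)$, and this is at most $\theta^2\ve_0^2$ at $u=1+\theta$ and at $u=-\theta$. For positive numbers, $(z-e^\lambda z')_+\le e^{-\theta\lambda}z^{1+\theta}(z')^{-\theta}$. So, on each output with $f_0>0$,
$$\E(\tilde f(Y)-e^\lambda\tilde f(Y'))_+\le e^{-\theta\lambda}\,\E\tilde f(Y)^{1+\theta}\,\E\tilde f(Y')^{-\theta}\le f_0\exp(-\theta\lambda+2\theta^2s\ve_0^2).$$
On other outputs $\tilde f=0$. We sum over outputs using $\|f_0\|=1$, and replace $\tilde f$ by $f$ at a cost of $4s\delta_0(1+e^\lambda)$.
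\end{proof}

\begin{claim}\label{clm:delete}
Let $\underline F=\min_{|T|\le h}e^{\eta|T|}F_T$ and $\overline F=\max_{|T|\le h}e^{-\eta|T|}F_T$, so that $\underline F\le F_\emptyset\le\overline F$. For $x\sim P^{nm}$, both $\E\|F_\emptyset-\underline F\|$ and $\E\|\overline F-F_\emptyset\|$ are at most $3\gamma$.
\end{claim}
\begin{proof}
Fix $T$ of size $t$, where $1\le t\le h$. Draw a uniform tuple $I$ of $n_0$ distinct users. Form $I'$ by replacing its members in $T$ with distinct random users outside $T\cup I$. There are enough of these because $n\ge n_0+h$. By symmetry, $I'$ is uniform among the tuples that avoid $T$.

Condition on $I$, $I'$ and the data of their common users. The two inputs to $A$ then differ by independently resampling at most $tm$ items. We apply Claim~\ref{clm:resample} with $\lambda=\eta t$ and $\theta=2L/\eta$, where $L=\log(n/\gamma)$. Using convexity and $m\ve_0^2\le\eta^2/(8L)$,
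$$\E\left\|(F_\emptyset-e^{\eta t}F_T)_+\right\|\le e^{-Lt}+8tm\delta_0e^{\eta t}\le2(\gamma/n)^t.$$
The last step uses the bound on $\delta_0$ and $8te^{\eta t}\le8\cdot4^h\le(n/\gamma)^h$. The same estimate holds with $F_\emptyset$ and $F_T$ exchanged. Finally,
$$F_\emptyset-\underline F\le\sum_{1\le|T|\le h}(F_\emptyset-e^{\eta|T|}F_T)_+,\qquad\overline F-F_\emptyset\le\sum_{1\le|T|\le h}(F_T-e^{\eta|T|}F_\emptyset)_+,$$
and $2\sum_{t\ge1}\binom nt(\gamma/n)^t\le2(e^\gamma-1)\le3\gamma$.
\end{proof}

It remains to verify correctness and privacy.

\paragraph{Correctness.}
We have $G_0=\underline F$. Also $U_T\le e^{\eta|T|}F_T\le e^{2\eta|T|}\overline F$, so $G_j\le e^{2\eta j}\overline F$. It follows that $\underline F\le w\le\overline F+v$. Since $\|v\|\le\gamma$, Claim~\ref{clm:delete} gives $\E\|w-F_\emptyset\|\le7\gamma$. As $F_\emptyset$ is a probability vector,
$$\dtv(w/\|w\|,F_\emptyset)\le\tfrac12\big|1-\|w\|\big|+\tfrac12\|w-F_\emptyset\|\le\|w-F_\emptyset\|.$$

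If $\delta>0$, we must also pass the filter. By Markov's inequality, $\|\overline F\|\le2$ except with probability $3\gamma$. In that case $J=2r+1$, and the filter returns $\bot$ with probability $e^{-\eta r}/2\le\gamma$. The vector $\E F_\emptyset$ is exactly the law of $A(P^N)$, so the total error is at most $11\gamma\le\beta$.

\paragraph{Privacy.}
Let $x,x'$ be arbitrary datasets that differ in user $i$. The vector $U_T$ increases with $T$ and does not depend on the users in $T$. For $|T|<h$, we thus have $U_T(x)\le U_{T\cup\{i\}}(x)=U_{T\cup\{i\}}(x')$. Hence
\begin{equation}\label{eq:shift}
G_j(x)\le G_{j+1}(x')\qquad\text{for }j<h.
\end{equation}
Applying this to the terms of $w$ with $j<r$,
\begin{equation}\label{eq:w}
w(x)\le\max\left\{e^{5\eta}w(x'),\ e^{-5\eta r}G_r(x)\right\}.
\end{equation}

Suppose first that $\delta=0$. Since $G_r\le e^{\eta r}b$, the second term in~\eqref{eq:w} is at most $v\le w(x')$. So $w(x)\le e^{5\eta}w(x')$, and the same holds with $x,x'$ exchanged. After normalization, the output probabilities differ by a factor of at most $e^{10\eta}\le e^\ve$.

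Now suppose that $\delta>0$. By~\eqref{eq:shift}, $|J(x)-J(x')|\le1$, so the decision of the filter is $(2\eta,0)$-private. If $J(x)\le r+1$, then $x$ passes with probability at most $e^{-\eta r}/2\le\delta$, and the privacy inequality for $(x,x')$ follows.

Otherwise, both $J(x)$ and $J(x')$ are at least $r+1$. As $\|G_j\|$ is nondecreasing in $j$, both datasets satisfy $\|G_r\|\le2e^{4\eta r}$. For both, the second term in~\eqref{eq:w} therefore has norm at most $2e^{-\eta r}\le\gamma\delta/2$, while $\|w\|\ge\gamma$. Let $\pi,\pi'$ be the normalizations of $w(x),w(x')$. Summing~\eqref{eq:w} over an event $E$, and its counterpart for $x'$ over all outputs, we get
$$\pi(E)\le e^{5\eta}\frac{\|w(x')\|}{\|w(x)\|}\pi'(E)+\frac\delta2,\qquad\left(1-\frac\delta2\right)\|w(x')\|\le e^{5\eta}\|w(x)\|.$$
Thus $(1-\delta/2)\pi(E)\le e^{10\eta}\pi'(E)+\delta/2$, and so $\pi(E)\le e^{10\eta}\pi'(E)+\delta$. Together with the filter, this gives $(12\eta,\delta)$-privacy, as required. \hfill$\qed$

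\section{Optimal User-Level Testers}\label{sec:testing}

\begin{theorem}\label{thm:testing}
Let $k\ge4$, $\alpha\le1/8$, $\ve\le1$ and $m\ge1$. Let $n_*=\nid$ for identity testing and $n_*=\ncl$ for closeness testing. Under user-level $(\ve,0)$-privacy, $\Omega(n_*)$ users are necessary and $O(n_*\sqrt{\log(2n_*)})$ are sufficient.
\end{theorem}

\subsection{The upper bounds}

Let $n=\lceil Cn_*\sqrt{\log(2n_*)}\rceil$. By taking the constant $C$ large, we can make $n/(n_*\sqrt{\log n})$ exceed any given constant.

For closeness testing, we pair the users of $p$ with those of $q$, so that an item is a sample from $p\times q$. We take the tester of Theorem~\ref{thm:item}, and reduce its error to $1/10$ by a majority vote over disjoint batches. Both changes cost constant factors. Theorem~\ref{thm:main}, with $D\le\log2$, $\beta=1/10$ and $\ve_0=\Theta(\ve/\sqrt{m\log n})$, gives the result.

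For identity testing, we apply the map of Theorem~\ref{thm:goldreich} independently to each sample. This preserves privacy, so we may assume that $q$ is uniform over $[k]$. The second term in Theorem~\ref{thm:item} equals $k^{1/4}N_3^{3/4}$, where $N_3$ is the third term. If $k\le nm$, it therefore accounts for at most $n^{1/4}(N_3/m)^{3/4}$ users, which is an arbitrarily small fraction of $n$. In this case Theorem~\ref{thm:main} applies as before.

If $k>nm$, most samples take part in no collision, and a user's typical influence is smaller than $\sqrt m$. We exploit this by filtering directly. From here on, let $h=\lceil10/\ve\rceil\le n/4$ and $N=(n-h)m$. Let $Z$ be the number of samples minus the number of distinct values, and let
$$\zeta(p)=N-k+\sum_i(1-p_i)^N$$
be its mean on $N$ samples. The function $(1-t)^N$ is convex on $[0,1]$, with second derivative at least $N^2/(2e)$ on $[0,1/k]$. If $\dtv(p,q)\ge\alpha$, expanding around $1/k$ gives
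$$\zeta(p)-\zeta(q)\ge\frac{N^2}{4e}\sum_{i:p_i<1/k}(p_i-1/k)^2\ge\Delta:=\frac{\alpha^2N^2}{12k}.$$
We also have $\zeta(q)\le N^2/(2k)=6\Delta/\alpha^2$.

\begin{claim}\label{clm:sparse}
Let $\Gamma=\max\{\Delta,\zeta(p)-\zeta(q)\}$. With probability at least $9/10$, $|Z(x_{-T})-\zeta(p)|<\Gamma/2$ simultaneously for all $T$ of size $h$.
\end{claim}
\begin{proof}
Write $\zeta=\zeta(p)\le7\Gamma/\alpha^2$, and fix $T_0$ of size $h$. Deleting a sample lowers $Z$ by $1$ if its value is repeated and by $0$ otherwise, and at most $2Z$ samples have repeated values. The Efron--Stein inequality thus gives $\Var Z(x_{-T_0})\le2\zeta$.

Let $V$ count the samples of users in $T_0$ whose value is repeated in $x$. By symmetry, $\E V\le(2h/n)\E Z(x)$. Now $Z(x)$ is the size of a spanning forest of the graph joining equal samples. Each edge survives the deletion of $h$ random users with probability at least $1-2h/n\ge1/2$. Hence $\E Z(x)\le2\zeta$ and $\E V\le4h\zeta/n$.

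Fix $T$ of size $h$, and condition on $z=x_{-(T\cup T_0)}$. The increments $Y=Z(x_{-T})-Z(z)$ and $Y'=Z(x_{-T_0})-Z(z)$ have the same conditional law, say with mean $\mu$. They satisfy the hypothesis of Theorem~\ref{thm:self}, with $Y_i$ obtained by deleting a sample. Except with probability $4e^{-u}$, both are within $2\sqrt{\mu u}+4u$ of $\mu$. In that event $\mu=O(Y+u)$, and since $Y\le V$, we get $|Y-Y'|=O(\sqrt{Vu}+u)$.

We take $u=h\log n+\log400$ and a union bound over $T$. With Markov's inequality for $V$ and Chebyshev's for $Z(x_{-T_0})$, all deviations are, with probability $9/10$,
$$O\left(\sqrt\zeta+h\sqrt{\zeta\log n/n}+h\log n\right).$$
This is below $\Gamma/2$ once $\Delta$ exceeds a large multiple of $\alpha^{-2}+h^2\log n/(\alpha^2n)+h\log n$. These three requirements follow from the first, third and second terms of~\eqref{eq:id}.
\end{proof}

Call a set $T$ of at most $h$ users {\em admissible} if $Z(x_{-T'})\le\zeta(q)+\Delta/2$ for all $T'\supseteq T$ of size $h$. Let $J(x)$ be the smallest size of an admissible set, or $h$ if there is none. If $T$ is admissible with $|T|<h$ and user $i$ changes, then $T\cup\{i\}$ is admissible. So $J$ has sensitivity $1$, and rejecting when $J+\mathrm{Laplace}(1/\ve)>h/2$ is private. On the event of Claim~\ref{clm:sparse}, $J=0$ if $p=q$, and $J=h$ if $\dtv(p,q)\ge\alpha$. The error is thus at most $1/10+e^{-5}/2<1/3$.

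\subsection{The lower bounds}

Now let $N=nm$, where we may assume $n\ge2$ and that $4$ divides $k$. A user-level private tester is also item-level private, so Theorem~\ref{thm:item} gives all the terms proportional to $1/m$. The rejection probability $\varphi(x)$ changes by at most $\ve$ when a user changes, which gives the term $1/\ve$. A closeness tester can be used to test identity, so lower bounds for the latter apply to both.

For the remaining terms, we take $q$ to be uniform in the case of identity testing. By the Efron--Stein inequality, $\Var\,\varphi\le n\ve^2$ under every choice of the distributions. We average $\varphi$ over relabelings of the domain and over reorderings of the $N$ samples from each distribution. This preserves correctness and the variance bound, which are all that we use below.

\paragraph{The instances.}
We group the symbols into pairs, and consider two constructions.
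\begin{enumerate}
\item There are $k/2$ {\em light} pairs, each of mass $2/k$.
\item For closeness testing with $N\le k/4$, there are $k/4$ light pairs of mass $2/k$, and $N$ {\em heavy} pairs of mass $1/(2N)$.
\end{enumerate}
The distribution $q$ splits every pair evenly. The distribution $p$ splits heavy pairs evenly, and light pair $i$ in proportions $(1\pm\sigma_ia)/2$, where the $\sigma_i$ are independent uniform signs and $0\le a\le4\alpha\le1/2$. Then $\dtv(p,q)\ge a/4$, so $\Phi(a)=\E\varphi$ satisfies $\Phi(4\alpha)-\Phi(0)\ge1/3$. By symmetry, the mean of $\varphi$ does not depend on the signs, and so the variance bound holds for this mixture as well.

Let $\mathcal C$ record the pair of each sample from $p$, together with any samples from $q$. Its law does not depend on $a$, and the pairs are independent given $\mathcal C$. Suppose light pair $i$ receives $c$ samples from $p$, and let $W$ be the difference between its two counts. Its likelihood ratio with respect to $a=0$ is $(1-a^2)^{c/2}\cosh(\tau W)$, where $\tau=\operatorname{artanh}a$. The logarithmic derivative is
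$$S_i=\frac{W\tanh(\tau W)-ca}{1-a^2}.$$
Each $S_i$ has conditional mean zero, and $\Phi'(a)=\Cov(\varphi,\sum_iS_i)$.

We have $S_i=0$ for $c\le1$, and in general
\begin{equation}\label{eq:score}
\E[S_i^2\mid\mathcal C]=O(\min\{c,a^2c^2\}).
\end{equation}
The first bound holds because $S_i$ is a conditional expectation of the logarithmic derivative with $\sigma_i$ known, whose variance is $c/(1-a^2)$. It implies the second when $ca^2\ge1$. When $ca^2<1$, we use $\Var(W\tanh(\tau W))\le\tau^2\E W^4=O(a^2c^2)$.

\paragraph{The first construction.}
Since $\E[c(c-1)]\le(2N/k)^2$, Equation~\eqref{eq:score} gives $\E(\sum_iS_i)^2=O(\min\{N,a^2N^2/k\})$. By Cauchy--Schwarz and integration over $a$,
\begin{equation}\label{eq:first}
1=O\left(\ve\sqrt n\cdot\min\left\{\alpha\sqrt N,\ \alpha^2N/\sqrt k\right\}\right).
\end{equation}
Substituting $N=nm$ gives the third and fourth terms of~\eqref{eq:id}.

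\paragraph{The second construction.}
The last term of~\eqref{eq:cl} is equivalent to
\begin{equation}\label{eq:second}
1=O\left(\ve\sqrt n\,\alpha^2N^{3/2}/k\right).
\end{equation}
This follows from~\eqref{eq:first} if $N>k/4$, so assume $N\le k/4$. Call a pair {\em special} if it receives exactly two samples from $p$ and none from $q$. A light pair that is not special has $S_i=0$ unless it receives at least three samples in all. By~\eqref{eq:score}, the sum of $S_i$ over these pairs has second moment $O(a^2N^3/k^2)$.

For a special pair, let $B_i$ indicate that its two samples are equal. Its mean is $\nu=(1+a^2)/2$ for a light pair and $1/2$ for a heavy pair. For a light special pair, $S_i=\frac{4a}{1-a^4}(B_i-\nu)$. By symmetry, $\varphi$ depends on the bits $B_i$ only through their sum, which lets the heavy pairs mask the light ones.

To quantify this, fix $a$ and mark each heavy pair independently with probability $1/(2\nu)$. Generate the bit of a heavy special pair as $\mathrm{Bernoulli}(\nu)$ if it is marked, and as $0$ otherwise. Let $\ell$ and $g$ be the numbers of light and of marked special pairs. Given $\mathcal C$, the marks, and the samples in non-special pairs, these $\ell+g$ bits are i.i.d., and $\varphi$ is a function of their sum $\Sigma$. In the covariance with $\varphi$, we may therefore replace $\sum_{\text{light}}(B_i-\nu)$ by its conditional expectation given $\Sigma$, namely
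$$\frac\ell{\ell+g}\left(\Sigma-\nu(\ell+g)\right).$$
Its second moment is at most $\E[\ell^2/(\ell+g)]$, where $0/0=0$.

Each heavy pair is special and marked with probability $\Omega(1)$. By McDiarmid's inequality, $g=\Omega(N)$ except with probability $e^{-\Omega(N)}$. Also $\ell\le N$, $\E\ell=O(N^2/k)$, and $\E[\ell(\ell-1)]=O(N^4/k^2)$. Thus
$$\E\frac{\ell^2}{\ell+g}=O\left(\frac Nk+\frac{N^3}{k^2}+Ne^{-\Omega(N)}\right)=O\left(\frac{N^3}{k^2}\right),$$
since $N=\Omega(k^{2/3})$ by Theorem~\ref{thm:item}. Adding the contributions of the two kinds of pairs, $|\Phi'(a)|=O(\ve\sqrt n\,aN^{3/2}/k)$. Integration gives~\eqref{eq:second}, and completes the proof of Theorem~\ref{thm:testing}. \hfill$\qed$

\begin{thebibliography}{DMNS06}\small
\bibitem[AAC+26]{AAC26} A. Aamand, M. Aliakbarpour, J. Y. Chen, S. Narayanan, and S. Silwal. On the structure of replicable hypothesis testers. SODA, 2026.
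\bibitem[ASZ18]{ASZ18} J. Acharya, Z. Sun, and H. Zhang. Differentially private testing of identity and closeness of discrete distributions. NeurIPS, 2018.
\bibitem[BCSZ18]{BCSZ18} C. Borgs, J. Chayes, A. Smith, and I. Zadik. Private algorithms can always be extended. arXiv preprint, 2018.
\bibitem[BGH+23]{BGH23} M. Bun et al. Stability is stable: Connections between replicability, privacy, and adaptive generalization. STOC, 2023.
\bibitem[CDK17]{CDK17} B. Cai, C. Daskalakis, and G. Kamath. Priv'IT: Private and sample efficient identity testing. ICML, 2017.
\bibitem[CDVV14]{CDVV14} S. Chan, I. Diakonikolas, G. Valiant, and P. Valiant. Optimal algorithms for testing closeness of discrete distributions. SODA, 2014.
\bibitem[CGS25]{CGS25} C. Canonne, A. Gentle, and V. Singhal. Uniformity testing under user-level local privacy. arXiv preprint, 2025.
\bibitem[DFH+15]{DFH15} C. Dwork et al. Generalization in adaptive data analysis and holdout reuse. NeurIPS, 2015.
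\bibitem[DL09]{DL09} C. Dwork and J. Lei. Differential privacy and robust statistics. STOC, 2009.
\bibitem[DMNS06]{DMNS06} C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. TCC, 2006.
\bibitem[FDY22]{FDY22} J. Fang, W. Dong, and K. Yi. Shifted inverse: A general mechanism for monotonic functions under user differential privacy. CCS, 2022.
\bibitem[GGU26]{GGU26} D. Gupta, C. Guzm\'an, and E. Ullah. Differentially private learning of Markov chains: Near-optimal sample complexity for item and user level privacy. arXiv:2610.19335, 2026.
\bibitem[GKK+23]{GKK23} B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, R. Meka, and C. Zhang. User-level differential privacy with few examples per user. NeurIPS, 2023.
\bibitem[GKM21]{GKM21} B. Ghazi, R. Kumar, and P. Manurangsi. User-level differentially private learning via correlated sampling. NeurIPS, 2021.
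\bibitem[Gol16]{Gol16} O. Goldreich. The uniform distribution is complete with respect to testing identity to a fixed distribution. ECCC, 2016.
\bibitem[KMM+26]{KMM26} G. Kamath, M. Majid, A. Moitra, A. Mouzakis, and J. Ullman. Efficient and optimal learning of discrete distributions with person-level privacy. arXiv:2610.31612, 2026.
\bibitem[LRSS25]{LRSS25} E. Linder, S. Raskhodnikova, A. Smith, and T. Steinke. Privately evaluating untrusted black-box functions. STOC, 2025.
\bibitem[LSA+21]{LSA21} D. Levy et al. Learning with user-level privacy. NeurIPS, 2021.
\bibitem[LSY+20]{LSY20} Y. Liu, A. T. Suresh, F. Yu, S. Kumar, and M. Riley. Learning discrete distributions: User vs item-level privacy. NeurIPS, 2020.
\bibitem[LY24]{LY24} S. Liu and C. Ye. Replicable uniformity testing. NeurIPS, 2024.
\bibitem[MR06]{MR06} C. McDiarmid and B. Reed. Concentration for self-bounding functions and an inequality of Talagrand. Random Structures \& Algorithms, 2006.
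\bibitem[Pan08]{Pan08} L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. IEEE Transactions on Information Theory, 2008.
\bibitem[RRST16]{RRST16} R. Rogers, A. Roth, A. Smith, and O. Thakkar. Max-information, differential privacy, and post-selection hypothesis testing. FOCS, 2016.
\bibitem[Zha21]{Zha21} H. Zhang. Statistical inference in the differential privacy model. PhD thesis, arXiv:2108.05000, 2021.
\bibitem[Zou26]{Zou26} Z. Zou. Pure differentially private query release via Laplace input smoothing. arXiv:2611.04721, 2026.
\end{thebibliography}
\end{document}
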